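\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,a4wide,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\cC}{\mathcal C}
\newcommand{\rphis}[5]{\,_{#1}\varphi_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\ ;#5\right)}

\begin{document}
\title{Multivariate Askey-Wilson functions and a contiguous relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
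\maketitle

\begin{abstract}
We give a short elementary proof of Groenevelt's theorem on the $q$-difference equations for multivariate Askey-Wilson functions. The equations are obtained by telescoping one three-term contiguous relation for a single contour integral, and this relation comes from two linear interpolations. The proof uses no quantum algebra and no properties of Askey-Wilson polynomials or functions.
\end{abstract}

\section{Introduction}
The Askey-Wilson polynomials \cite{AW} solve a second-order $q$-difference equation. Nonpolynomial solutions were found by Ismail and Rahman \cite{IR}. One such solution, the Askey-Wilson function, is the kernel of the transform studied by Koelink and Stokman \cite{KSt}. Stokman \cite{St} realised this function as a pairing of two eigenfunctions in a representation of $\mathcal U_q(\mathfrak{sl}_2)$.

Following Tratnik \cite{Tr}, Gasper and Rahman \cite{GR05} defined polynomials in $N$ variables by multiplying Askey-Wilson polynomials in a nested way. Iliev \cite{Il} found their $q$-difference equations, and Geronimo and Iliev \cite{GI} carried these over to nested products of Askey-Wilson functions by analytic continuation. Building on \cite{Gr21}, Groenevelt \cite{Gr25} obtained such products as overlap coefficients in a tensor product representation. His main result \cite[Theorem 4.6]{Gr25} gives their factorisation, a symmetry, and $N$ explicit difference equations, the $j$-th of which has $3^j$ terms. The proof uses eigenfunctions of iterated coproducts, a quadratic identity in the quantum algebra, auxiliary operators depending on the spectral variables, and adjoints with respect to an $N$-fold integral. Groenevelt and Ledoux \cite{GL} use the same scheme for a hyperbolic analogue.

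In this paper we deduce the theorem from an identity in one variable. We show that the univariate overlap coefficient $\phi$ satisfies, for $\si \in\{-1,0,1\}$,
\begin{equation} \label{eq:intro}
\sum_{\nu=-1}^{1} W_\nu(x,t)\, C_{\nu,\si}(x,s)\, \phi(q^{2\nu}x,q^{2\si}s;y,t) = W_\si(s,y)\,\phi(x,s;y,t),
\end{equation}
with \emph{the same} function $W$ on both sides. In a nested product the pair $(s,y)$ of one factor is the pair $(x,t)$ of the next, so the $3^j$ terms collapse when the sums are carried out one after another. Moreover, the identity for the integrand that underlies \eqref{eq:intro} is linear in $\be$ and $\be^{-1}$ for a certain parameter $\be$. It therefore only has to be checked at $\be=q^{\pm1}$, where it reduces to a first-order equation for an infinite product.

Contiguous relations were used before by Cramp\'e et al.~\cite{CFGRVZ}, \cite{CFGR} to prove the difference equations for bivariate Racah and $q$-Racah polynomials of Tratnik type. The $q$-Racah relations in \cite{CFGR}, which are proved by induction on the degree, are the closest predecessors of \eqref{eq:intro}; see also \cite{CMVZ}, where three-term relations are built from two-term ones. Moving a local relation along a row of factors is a familiar device for transfer matrices \cite{Ba}. Lemma \ref{lem:F} and Corollary \ref{cor:three-term} below are the elementary formulas of \cite[Lemmas 3.1, 3.2, Corollaries 3.3, 3.4]{Gr25}, and we prove them here. The interpolation in $\be$ replaces the quantum algebra identity \cite[(3.2)]{Gr25}, and the telescoping replaces the whole tensor product construction.

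Section \ref{sec:uni} contains the proof of \eqref{eq:intro}. For completeness we also identify $\phi$ there with an Askey-Wilson function. In Section \ref{sec:multi} we state and prove the multivariate theorem, and we record two misprints in its coefficients in \cite{Gr25}.

\subsection{Notations}
We fix $0<q<1$. All infinite products have base $q^2$, so we write
\[
(x)_\infty=\prod_{n\geq 0}(1-xq^{2n}), \qquad \te(x)=(x)_\infty(q^2/x)_\infty.
\]
Then $(x)_\infty=(1-x)(q^2x)_\infty$ and $\te(q^2x)=-\te(x)/x$. Several arguments indicate a product, and $(ax^{\pm1})_\infty=(ax,a/x)_\infty$. The series ${}_4\varphi_3$ is defined as in \cite{GR}. We put
\begin{equation} \label{eq:bracket}
[x]=x+x^{-1}, \qquad \text{so that} \qquad [w]-[x]=\frac{(1-wx)(1-w/x)}{w},
\end{equation}
and we abbreviate $\frac{1}{2\pi i}\int_\cC H(w)\frac{dw}{w}$ to $\oint_\cC H(w)$. Contours are positively oriented simple closed curves around $0$.

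\section{A contiguous relation for univariate Askey-Wilson functions} \label{sec:uni}
In this section $x,s,y,t,\al,\be \in \C^\times$.

\subsection{The integrand}
We consider the meromorphic function
\[
F(w;x,s)=F_\al(w;x,s)=\frac{(qsx^{\pm1}/\al,\,q\al sw)_\infty\,\te(w/s)}{(wx^{\pm1},\,qs/\al w)_\infty},
\]
which is invariant under $x\mapsto x^{-1}$. We set $P(x)=(1-q\al sx)(1-qsx/\al)$.

\begin{lem} \label{lem:F}
The function $F$ satisfies
\begin{equation} \label{eq:first-order}
\big([w]-[x]\big)F(w;x,s)=\big([q\al w]-[s]\big)F(q^2w;x,s),
\end{equation}
and, for $\de\in\{-1,1\}$,
\begin{equation} \label{eq:two-term}
F(w;x,s)=\sum_{\eps=\pm1}a_\de(x^\eps,s)\,F(qw;qx^\eps,q^\de s),
\end{equation}
where
\[
a_1(x,s)=\frac{(1-q\al sx)(1-qsx/\al)}{1-x^2}, \qquad a_{-1}(x,s)=-\frac{x}{s(1-x^2)}.
\]
\end{lem}
\begin{proof}
Cancelling common factors gives
\begin{align*}
\frac{F(q^2w;x,s)}{F(w;x,s)}&=-\frac sw\,\frac{(1-wx)(1-w/x)}{(1-q\al sw)(1-s/q\al w)},\\
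\frac{F(qw;qx,qs)}{F(w;x,s)}&=\frac{1-wx}{(1-qsx/\al)(1-q\al sw)},\\
\frac{F(qw;qx,s/q)}{F(w;x,s)}&=-\frac sx\,\frac{(1-q\al x/s)(1-wx)}{1-q\al w/s}.
\end{align*}
By \eqref{eq:bracket} the first line is \eqref{eq:first-order}. With $\eta=q\al s^\de$, the other two lines turn \eqref{eq:two-term} into
\[
1-\eta w=\sum_{\eps=\pm1}(1-\eta x^\eps)\frac{1-wx^\eps}{1-x^{2\eps}},
\]
which is linear interpolation at $w=x$ and $w=x^{-1}$.
\end{proof}

The coefficients $C_{\nu,\si}=C_{\nu,\si}^\al(x,s)$, $\nu,\si\in\{-1,0,1\}$, of the difference equations are defined by $C_{-1,\si}(x,s)=C_{1,\si}(x^{-1},s)$ and
\begin{equation} \label{eq:C}
\begin{aligned}
C_{1,1}&=\frac{P(x)P(q^2x)}{(1-x^2)(1-q^2x^2)}, &\qquad C_{0,1}&=\frac{(1+q^{-2})P(x)P(1/x)}{(1-x^2/q^2)(1-1/q^2x^2)},\\
C_{1,0}&=-\frac{xP(x)}{s(1-x^2)(1-q^2x^2)}, & C_{0,0}&=-C_{1,0}-C_{-1,0},\\
C_{1,-1}&=\frac{q^2x^2}{s^2(1-x^2)(1-q^2x^2)}, & C_{0,-1}&=\frac{1+q^{-2}}{s^2(1-x^2/q^2)(1-1/q^2x^2)}.
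\end{aligned}
\end{equation}
From here on $\si\in\{-1,0,1\}$, and $\sum_\nu$ is a sum over $\nu\in\{-1,0,1\}$.

\begin{cor} \label{cor:three-term}
We have
\begin{equation} \label{eq:three-term}
F(w;x,s)=\sum_\nu C_{\nu,\si}(x,s)\,F(q^2w;q^{2\nu}x,q^{2\si}s).
\end{equation}
\end{cor}
\begin{proof}
Apply \eqref{eq:two-term} twice, with signs $(\de,\de')=(1,1),(1,-1),(-1,-1)$ for $\si=1,0,-1$, respectively. This gives \eqref{eq:three-term} with coefficients
\[
a_\de(x^\nu,s)\,a_{\de'}(qx^\nu,q^\de s) \quad (\nu\neq0), \qquad \sum_{\eps=\pm1}a_\de(x^\eps,s)\,a_{\de'}(1/qx^\eps,q^\de s) \quad (\nu=0).
\]
The products for $\nu=1$ are the left column of \eqref{eq:C}. The sum equals $C_{0,0}$ for $\si=0$, because $a_{-1}(1/x,s)=-a_{-1}(x,s)$. For $\si=1$ and $\si=-1$ it equals $P(x)P(1/x)$, respectively $s^{-2}$, times
\[
\sum_{\eps=\pm1}\frac{1}{(1-x^{2\eps})(1-1/q^2x^{2\eps})}=\frac{1+q^{-2}}{(1-x^2/q^2)(1-1/q^2x^2)}. \qedhere
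\]
\end{proof}

Now we bring in the parameter $\be$. Define
\begin{equation} \label{eq:h}
h_\nu(x)=\begin{cases} [q\be x^\nu], & \nu\neq0,\\ [\be][x]/[q], & \nu=0,\end{cases}
\qquad\qquad W_\nu(x,t)=[t]-h_\nu(x).
\end{equation}
For all three values of $\nu$, the function $h_\nu(x)$ is a linear combination of $\be$ and $\be^{-1}$ that equals $[x]$ at $\be=q^{-1}$ and $[q^{2\nu}x]$ at $\be=q$. This is all we need to know about it.

\begin{lem} \label{lem:beta}
For every $\be\in\C^\times$,
\begin{equation} \label{eq:beta}
\sum_\nu C_{\nu,\si}(x,s)\big([q\be w]-h_\nu(x)\big)F(q^2w;q^{2\nu}x,q^{2\si}s)=\big([q^2\al\be w]-h_\si(s)\big)F(q^2w;x,s).
\end{equation}
\end{lem}
\begin{proof}
Both sides are linear combinations of $\be$ and $\be^{-1}$, so it suffices to take $\be=q^{-1}$ and $\be=q$. For $\be=q^{-1}$ the left hand side is $([w]-[x])F(w;x,s)$ by \eqref{eq:three-term}, and \eqref{eq:beta} is \eqref{eq:first-order}. For $\be=q$ we apply \eqref{eq:first-order} to each term and then use \eqref{eq:three-term}. The left hand side becomes
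\[
\big([q^3\al w]-[q^{2\si}s]\big)\sum_\nu C_{\nu,\si}(x,s)F(q^4w;q^{2\nu}x,q^{2\si}s)=\big([q^3\al w]-[q^{2\si}s]\big)F(q^2w;x,s),
\]
which is the right hand side.
\end{proof}

\subsection{Overlap coefficients: the contiguous relation}
Let $G(w)=F_{1/\al}(\al\be w;y,t)$. For this function \eqref{eq:first-order} reads
\begin{equation} \label{eq:G}
\big([y]-[\al\be w]\big)G(w)=\big([t]-[q\be w]\big)G(q^2w).
\end{equation}
The poles of $F(w;x,s)G(w)$ are among the \emph{inner} points $q^{1+2n}s/\al$, $q^{1+2n}t/\be$ and the \emph{outer} points $q^{-2n}x^{\pm1}$, $q^{-2n}y^{\pm1}/\al\be$, where $n\in\Z_{\geq0}$.

\begin{Def} \label{def:phi}
If no inner point is an outer point, we define
\[
\phi(x,s;y,t)=\phi_{\al,\be}(x,s;y,t)=\oint_\cC F(w;x,s)\,G(w),
\]
where $\cC$ has the inner points inside and the outer points outside.
\end{Def}
By Cauchy's theorem $\phi$ does not depend on the choice of $\cC$. One contour serves for all nearby parameters, so $\phi$ is holomorphic on its domain. This domain is the complement in $(\C^\times)^6$ of the zero set of $(qsx^{\pm1}/\al,\,q\be sy^{\pm1},\,qtx^{\pm1}/\be,\,q\al ty^{\pm1})_\infty$.

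\begin{prop} \label{prop:contiguous}
The relation \eqref{eq:intro} holds whenever its terms are defined.
\end{prop}
\begin{proof}
The terms are holomorphic on the complement of a proper analytic subset of $(\C^\times)^6$. This complement is connected, so it is enough to prove \eqref{eq:intro} on a nonempty open subset. The outer points do not depend on $s$ and $t$, and the inner points tend to $0$ with $s$ and $t$. We may therefore assume that, for some $r>0$ and for every integral in \eqref{eq:intro}, the inner points lie in $|w|<q^2r$ and the outer points lie in $|w|>r$. We integrate over $|w|=r$, and use that $\oint H(w)=\oint H(q^2w)$ for $H$ holomorphic on $q^2r\leq|w|\leq r$.

Write $F(w)=F(w;x,s)$ and split $W_\nu(x,t)=([t]-[q\be w])+([q\be w]-h_\nu(x))$. The left hand side of \eqref{eq:intro} is
\begin{align*}
&\oint\sum_\nu W_\nu(x,t)\,C_{\nu,\si}(x,s)\,F(q^2w;q^{2\nu}x,q^{2\si}s)\,G(q^2w)\\
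&\qquad=\oint\big([t]-[q\be w]\big)F(w)G(q^2w)+\oint\big([q^2\al\be w]-h_\si(s)\big)F(q^2w)G(q^2w)\\
&\qquad=\oint\big([y]-[\al\be w]\big)F(w)G(w)+\oint\big([\al\be w]-h_\si(s)\big)F(w)G(w).
\end{align*}
The first step uses \eqref{eq:three-term} and \eqref{eq:beta}. The second uses \eqref{eq:G} in the first integral and $w\mapsto w/q^2$ in the second. The terms $[\al\be w]$ cancel, leaving $W_\si(s,y)\phi(x,s;y,t)$.
\end{proof}

\subsection{Overlap coefficients: series expansion}
The next formula explains the name of our functions and is not needed in Section \ref{sec:multi}. It is known, see \cite[Section 5.5]{BRSt} and \cite[Theorem 3.10]{Gr25}.

\begin{prop} \label{prop:series}
Let $(a,b,c,d)=(qs/\al,\,q\al s,\,q\be t,\,q\be/t)$. For generic parameters,
\begin{multline*}
\frac{(q^2)_\infty\,\phi(x,s;y,t)}{\te(q\al)\,\te(q\be s/t)}
=\frac{(ab,ac,q\al ty^{\pm1})_\infty}{(q^2/ad,q\be sy^{\pm1})_\infty}\rphis{4}{3}{ax,\,a/x,\,q\be sy,\,q\be s/y}{ab,\,ac,\,ad}{q^2,q^2}\\
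+\frac{(ax^{\pm1},q^2b/d,q^2c/d)_\infty}{(q^2x^{\pm1}/d,ad/q^2)_\infty}\rphis{4}{3}{q^2x/d,\,q^2/dx,\,q\al ty,\,q\al t/y}{q^2b/d,\,q^2c/d,\,q^4/ad}{q^2,q^2}.
\end{multline*}
The right hand side is $(q\al ty^{\pm1})_\infty/(q\be sy^{\pm1})_\infty$ times the Askey-Wilson function $\psi_y(x;a,b,c,d\,|\,q^2)$, normalised as in \cite{Gr25}.
\end{prop}
\begin{proof}
By \eqref{eq:first-order} and \eqref{eq:G} the integrand $H=FG$ satisfies
\[
\frac{H(q^2w)}{H(w)}=q^2\,\frac{(1-wx)(1-w/x)(1-\al\be wy)(1-\al\be w/y)}{(1-bw)(1-q^2w/a)(1-cw)(1-dw)}.
\]
This tends to $q^2<1$ as $w\to0$. So for generic $r$ the integrals over $|w|=q^{2n}r$ tend to $0$, and $\phi$ is the sum of the residues of $H(w)/w$ at $aq^{2n}$ and $q^{2+2n}/d$, $n\geq0$. The residues for $n=0$ give the factors in front of the two series. The displayed quotient is the ratio of consecutive residues, and it is also the ratio of consecutive terms in the series.
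\end{proof}

\section{Difference equations for multivariate Askey-Wilson functions} \label{sec:multi}
Let $N\geq1$ and $\bm\rho=(s,u,t,v,\la_1,\ldots,\la_N)\in(\C^\times)^4\times\R^N$. For $\bm x,\bm y\in(\C^\times)^N$ we put
\[
x_{N+1}=s,\qquad y_0=t,\qquad \al_k=q^{2i\la_k},\qquad \be=v/u.
\]
The functions that are paired in \cite{Gr25} are products of factors
\[
f_{x,s,u,\la}(z)=F_{q^{2i\la}}(uq^{-i\la}z;x,s).
\]
Since $q$ and $\la$ are real,
\begin{equation} \label{eq:conj}
\overline{f_{\bar x,\bar s,\bar u,\la}(\bar z)}=f_{x,s,u,-\la}(z).
\end{equation}

\begin{Def} \label{def:Phi}
The multivariate overlap coefficient is
\[
\Phi_{\bm\rho}(\bm x,\bm y)=\oint_{\cC_1}\cdots\oint_{\cC_N}\prod_{k=1}^N f_{x_k,x_{k+1},u,\la_k}(z_k)\,f_{y_k,y_{k-1},v,-\la_k}(z_k).
\]
Here, for all $n\in\Z_{\geq0}$, the points $u^{-1}x_{k+1}q^{1-i\la_k+2n}$ and $v^{-1}y_{k-1}q^{1+i\la_k+2n}$ are inside $\cC_k$, and the points $u^{-1}x_k^{\pm1}q^{i\la_k-2n}$ and $v^{-1}y_k^{\pm1}q^{-i\la_k-2n}$ are outside $\cC_k$.
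\end{Def}
By \eqref{eq:conj} this is the pairing in \cite[Definition 4.5]{Gr25} written out, and the contours used there satisfy our conditions. For $\bm\nu\in\{-1,0,1\}^j$ we set $\nu_{j+1}=0$ and
\[
q^{2\bm\nu}\bm x=(q^{2\nu_1}x_1,\ldots,q^{2\nu_j}x_j,x_{j+1},\ldots,x_N).
\]
We can now prove \cite[Theorem 4.6]{Gr25}.

\begin{thm} \label{thm:main}
The following identities hold whenever their terms are defined.
\begin{enumerate}[(i)]
\item $\displaystyle\Phi_{\bm\rho}(\bm x,\bm y)=\prod_{k=1}^N\phi_{\al_k,\be}(x_k,x_{k+1};y_k,y_{k-1})$.
\item $\overline{\Phi_{\bar{\bm\rho}}(\bar{\bm x},\bar{\bm y})}=\Phi_{\bm\rho^\vartheta}(\hat{\bm y},\hat{\bm x})$, where $\bm\rho^\vartheta=(t,v,s,u,\la_N,\ldots,\la_1)$ and a hat reverses the order of the coordinates.
\item For $j=1,\ldots,N$, with $C$ and $W$ given by \eqref{eq:C} and \eqref{eq:h},
\begin{multline*}
[y_j]\,\Phi_{\bm\rho}(\bm x,\bm y)=\sum_{\bm\nu\in\{-1,0,1\}^j}W_{\nu_1}(x_1,t)\bigg(\prod_{k=1}^jC^{\al_k}_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})\bigg)\Phi_{\bm\rho}(q^{2\bm\nu}\bm x,\bm y)\\
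+\frac{[\be][x_{j+1}]}{[q]}\,\Phi_{\bm\rho}(\bm x,\bm y).
\end{multline*}
\end{enumerate}
\end{thm}
\begin{proof}
The integral in Definition \ref{def:Phi} is a product of single integrals. Substituting $w=uq^{-i\la_k}z_k$ in the $k$-th one gives (i).

By \eqref{eq:conj} and reflection of the contours in the real axis, the $k$-th factor on the left of (ii) is
\[
\oint f_{y_k,y_{k-1},v,\la_k}(z)\,f_{x_k,x_{k+1},u,-\la_k}(z).
\]
This is the $(N+1-k)$-th factor on the right, which proves (ii).

For (iii) write $\phi_k(x,x')=\phi_{\al_k,\be}(x,x';y_k,y_{k-1})$. Proposition \ref{prop:contiguous} says that
\begin{multline*}
\sum_{\nu_k}W_{\nu_k}(x_k,y_{k-1})\,C^{\al_k}_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})\,\phi_k(q^{2\nu_k}x_k,q^{2\nu_{k+1}}x_{k+1})\\
=W_{\nu_{k+1}}(x_{k+1},y_k)\,\phi_k(x_k,x_{k+1}).
\end{multline*}
Insert (i) in the sum in (iii). The factors that contain $\nu_1$ are exactly those in this identity for $k=1$. Summing over $\nu_1$ replaces them by $W_{\nu_2}(x_2,y_1)\phi_1(x_1,x_2)$, after which the factors that contain $\nu_2$ are exactly those in the identity for $k=2$. We continue up to $k=j$. The factors $\phi_k$ with $k>j$ are not shifted, and $\nu_{j+1}=0$, so the sum equals
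\[
W_0(x_{j+1},y_j)\,\Phi_{\bm\rho}(\bm x,\bm y)=\Big([y_j]-\frac{[\be][x_{j+1}]}{[q]}\Big)\Phi_{\bm\rho}(\bm x,\bm y). \qedhere
\]
\end{proof}

By (i) and Proposition \ref{prop:series}, $\Phi$ is a nested product of Askey-Wilson functions up to explicit factors. Applying (iii) to the right hand side of (ii) gives the $N$ dual equations, in which the variables $\bm y$ are shifted.

\begin{remark}
Dividing (iii) by $q^{-1}-q$ gives the equation in the form of \cite[Theorem 4.6(iii)]{Gr25}. For $\si=-1,0,1$, the coefficients $C_{1,\si}$ are denoted there by $A^-,A,A^+$, and the $C_{0,\si}$ by $B^-,B,B^+$. The remaining factor is
\[
\frac{W_\nu(x_1,t)}{q^{-1}-q}=
\begin{cases}
-\dfrac{(1-q\be tx_1^\nu)(1-q\be x_1^\nu/t)}{q\be x_1^\nu\,(q^{-1}-q)}, & \nu\neq0,\\[3mm]
\dfrac{[q][t]-[\be][x_1]}{q^{-2}-q^2}, & \nu=0.
\end{cases}
\]
We have corrected two misprints. The factor $1+q^{-2}$ is missing from $B^-$ in \cite[Corollary 3.4]{Gr25}, and the term $[\be][x_1]$ has a plus sign in \cite[Proposition 4.4]{Gr25}. In both cases the unsimplified expression in the proof given there agrees with our formula. The summary at the end of \cite[Section 4]{Gr25} repeats these misprints and also omits the factor $q^2$ from $A^-$.
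\end{remark}

\begin{thebibliography}{99}
\bibitem{AW} R.~Askey, J.~Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no.~319.

\bibitem{Ba} R.J.~Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, London, 1982.

\bibitem{BRSt} F.J.~van de Bult, E.M.~Rains, J.V.~Stokman, \emph{Properties of generalized univariate hypergeometric functions}, Comm. Math. Phys. \textbf{275} (2007), 37--95.

\bibitem{CFGR} N.~Cramp\'e, L.~Frappat, J.~Gaboriaud, E.~Ragoucy, \emph{$q$-deformed Griffiths polynomials of Racah type}, arXiv:2407.17016.

\bibitem{CFGRVZ} N.~Cramp\'e, L.~Frappat, J.~Gaboriaud, E.~Ragoucy, L.~Vinet, M.~Zaimi, \emph{Griffiths polynomials of Racah type}, arXiv:2403.12148.

\bibitem{CMVZ} N.~Cramp\'e, L.~Morey, L.~Vinet, M.~Zaimi, \emph{Contiguity relations for finite families of orthogonal polynomials in the Askey scheme}, arXiv:2504.20802.

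\bibitem{GR} G.~Gasper, M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{GR05} G.~Gasper, M.~Rahman, \emph{Some systems of multivariable orthogonal Askey-Wilson polynomials}, in: Theory and Applications of Special Functions, Dev. Math. \textbf{13}, Springer, 2005, 209--219.

\bibitem{GI} J.S.~Geronimo, P.~Iliev, \emph{Multivariable Askey-Wilson function and bispectrality}, Ramanujan J. \textbf{24} (2011), 273--287.

\bibitem{Gr21} W.~Groenevelt, \emph{A quantum algebra approach to multivariate Askey-Wilson polynomials}, Int. Math. Res. Not. (2021), 3224--3266.

\bibitem{Gr25} W.~Groenevelt, \emph{Multivariate Askey-Wilson functions and overlap coefficients}, arXiv:2504.09735.

\bibitem{GL} W.~Groenevelt, R.~Ledoux, \emph{Multivariate analogues of Ruijsenaars' hypergeometric function}, arXiv:2611.00445.

\bibitem{Il} P.~Iliev, \emph{Bispectral commuting difference operators for multivariable Askey-Wilson polynomials}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1577--1598.

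\bibitem{IR} M.E.H.~Ismail, M.~Rahman, \emph{The associated Askey-Wilson polynomials}, Trans. Amer. Math. Soc. \textbf{328} (1991), 201--237.

\bibitem{KSt} E.~Koelink, J.V.~Stokman, \emph{The Askey-Wilson function transform}, Int. Math. Res. Not. (2001), 1203--1227.

\bibitem{St} J.V.~Stokman, \emph{Askey-Wilson functions and quantum groups}, in: Theory and Applications of Special Functions, Dev. Math. \textbf{13}, Springer, 2005, 411--442.

\bibitem{Tr} M.V.~Tratnik, \emph{Some multivariable orthogonal polynomials of the Askey tableau -- continuous families}, J. Math. Phys. \textbf{32} (1991), 2065--2073.
\end{thebibliography}

\end{document}
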